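# Exact maximum efficiency of active Brownian heat engines and its comparison with the passive engine

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the largest efficiency of a harmonically trapped colloid working between two active baths, when the trap stiffness may be any periodic function within given limits. The active noise can be of run-and-tumble or Ornstein–Uhlenbeck type, with arbitrary strength and persistence. If the noise is renewed at each change of bath, we obtain the maximum efficiency in closed form for every cycle time. If it is retained, we reduce the optimum over all protocols and cycle times to the minimum of an explicit function of one variable. In both cases we prove the upper bound and show that every smaller efficiency is realised at nonzero power. The results determine when activity enhances the best possible efficiency and when it reduces it. They also show that non-quasistatic cycles can be more efficient than every quasistatic one.

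## I. INTRODUCTION

A colloidal bead in an optical trap is one of the smallest systems that can run a thermodynamic cycle. The trap acts as the piston, and stochastic thermodynamics supplies the definitions of work and heat [1–3]. When the bath contains active particles, such as bacteria, the bead also receives persistent kicks. The engine can then outperform its passive counterpart [4], although persistence can lower the efficiency as well [5]. In a harmonic trap the averages depend only on the two-time correlation of the noise, including its memory across a change of bath [6]. In steady-state engines, persistence allows efficiencies above an effective Carnot value [7].

Majumdar, Saha and Marathe [8] studied passive and active engines at arbitrary cycle time, for a Stirling protocol with stiffness of the form $1/t$. They solved the passive engine exactly and reduced the active ones to integrals, which they evaluated numerically. They found that activity can raise or lower the efficiency, and asked which conditions and parameters decide this. A single protocol cannot settle the question, because a protocol that suits one bath may not suit another.

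Several general bounds are known. Holubec *et al.* [9] mapped the active engine onto a passive one with a time-dependent effective temperature, to which Carnot's bound applies. Other bounds add information-theoretic or active corrections to the second law [10–12]. That temperature and those corrections depend on the protocol, so they do not give the best efficiency for a given pair of baths. Active cycles have also been optimised approximately or for slow driving [13,14]. The closest result is that of Ye *et al.* [15]. For any dynamics with stiffness between $k_2$ and $k_1$, the efficiency is at most $1-k_2/k_1$, with equality for a rectangular cycle whenever that cycle runs as an engine. To our knowledge, the limit imposed by the active baths themselves has not been determined.

Here we determine it, without assuming slow driving or weak activity. The main results are Eqs. (16) and (19). We first describe the model and its thermodynamics. Next we construct the protocols that approach the optimum and recall the passive engine. We then prove the results for the active engines, compare them with the passive one, and conclude.

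## II. MODEL

The position of the bead obeys the overdamped equation of Ref. [8],

$$\gamma_i\dot x=-\kappa(t)x+\xi_i(t)+F_i\zeta(t).\tag{1}$$

Bath $i=1$ acts in the first half of a cycle of duration $\tau$, and bath $i=2$ in the second. We set $k_B=1$ and take $T_1\ge T_2>0$. The thermal noise has correlation $2\gamma_iT_i\delta(t-t')$. The protocol $\kappa(t)$ is any piecewise continuous $\tau$-periodic function with

$$0<k_2\le\kappa(t)\le k_1 .$$

The active noise $\zeta$ is a Markov process independent of $\xi_i$. It has zero mean and unit variance, and its conditional mean relaxes at a rate $\lambda_i>0$. The amplitudes $F_i\ge0$ are arbitrary. In the notation of Ref. [8], the run-and-tumble noise has $F_i^2=(A_i^+)^2/2$. The Ornstein–Uhlenbeck noise has $F_i^2=D_i/\tau_a$ and $\lambda_i=1/\tau_a$.

We consider two rules at a change of bath.

- **Renewed noise.** The variable $\zeta$ is drawn afresh, independently of the past. The analytical expressions of Ref. [8] correspond to this rule, since they contain no noise correlation between different halves of the cycle.
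- **Retained noise.** The variable $\zeta$ keeps its value and only the parameters change. An example is a swimmer whose speed is switched while its orientation is left alone.

Let $\sigma=\langle x^2\rangle$, $b=\langle x\zeta\rangle$ and $\mu_i=\gamma_i\lambda_i$. A prime denotes $\gamma_i\,d/dt$, and parameters without an index refer to the bath currently acting. Equation (1) gives

$$\sigma'=2\sigma v,\qquad b'=F-(\kappa+\mu)b,\qquad v\equiv K-\kappa,\qquad K\equiv\frac{T+Fb}{\sigma}.\tag{2}$$

Thus $K$ is the stiffness that would hold the variance fixed, and $\sigma K$ is the effective temperature of Ref. [9]. We speak of expansion when $v>0$ and of compression when $v<0$. At a change of bath, $b$ is reset to zero for renewed noise and is continuous for retained noise.

For a given protocol these equations are linear and have a unique, attracting periodic solution. We always work with this solution. It satisfies $\sigma>0$ and $0\le b\le b_{\max}\equiv\max_iF_i/\mu_i$.

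## III. STOCHASTIC THERMODYNAMICS

As in Refs. [8,9], the mean heat absorbed by the bead is $dQ=\frac12\kappa\,d\sigma$. The heat taken in, the heat given out and the efficiency are

$$Q_{\rm in}=\frac12\int_{v>0}\kappa\,d\sigma,\qquad Q_{\rm out}=\frac12\int_{v<0}\kappa\,|d\sigma|,\qquad \eta=1-\frac{Q_{\rm out}}{Q_{\rm in}}.\tag{3}$$

The extracted work is $W=Q_{\rm in}-Q_{\rm out}$. The energy needed to sustain the activity is not counted.

Equation (3) is the definition of Refs. [9,15]. Reference [8] divides $W$ by the net heat of the first half cycle instead. The two agree when heat enters only in the first half and leaves only in the second. Section VII shows why Eq. (3) is needed when all protocols are allowed.

The total rise of $\sigma$ in a cycle equals its total fall. Hence [15]

$$\eta\le1-k_2/k_1 .\tag{4}$$

To obtain further bounds, choose a number $0<\theta\le1$ and a piecewise continuous function $P(\sigma)$, and define

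$$R=\begin{cases}(\theta\kappa-P)\,\sigma v,& v>0,\\ (\kappa-P)\,\sigma v,& v\le0.\end{cases}\tag{5}$$

The term $P\sigma v=\frac12P\sigma'$ integrates to zero over a cycle, so $\theta Q_{\rm in}-Q_{\rm out}=\oint R\,dt/\gamma$. It follows that $\eta\le1-\theta$ if there is a quantity $S\ge0$ with

$$R+S'\le0,\tag{6}$$

provided $S$ is either continuous and periodic, or vanishes at the start of each half cycle. Such an $S$ is called a storage function in control theory [16].

The functions of $\sigma$ that we differentiate below are continuous and piecewise smooth, with finitely many kinks. At almost every time, either $\sigma$ is away from a kink, or $v=0$ and the terms containing a $\sigma$-derivative drop out. The kinks therefore need no separate treatment.

## IV. THE PROTOCOL

### 1. Cycles with a prescribed efficiency

Fix $k_a<k_b$ in $[k_2,k_1]$, and write $[z]_a^c$ for the point of the interval $[a,c]$ nearest to $z$. Consider Eq. (2) with

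$$\kappa=[K]_{k_a}^{k_b}.\tag{7}$$

The variance stays constant while $K$ lies in $[k_a,k_b]$. It rises only at stiffness $k_b$ and falls only at stiffness $k_a$.

The rectangle

$$T_2/k_b\le\sigma\le(T_1+b_{\max}\max_iF_i)/k_a,\qquad 0\le b\le b_{\max}$$

is invariant under this flow and under the reset of $b$. The flow is Lipschitz there, so the map over one period is continuous. By Brouwer's theorem it has a fixed point. Along the resulting periodic solution, Eq. (7) is a definite function of time. Applied as a protocol, without any measurement, it has this solution as its limit cycle.

If $\sigma$ is not constant on this cycle, then $W>0$ and $\eta=1-k_a/k_b$. We therefore have the following criterion.

> **(A)** If no cycle of period $\tau$ and constant variance has $k_a\le K(t)\le k_b$ at all times, then some protocol of period $\tau$ has nonzero power and efficiency exactly $1-k_a/k_b$.

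This extends the rectangular cycle of Ref. [15] by allowing the constant-variance strokes to take a finite time. The protocol jumps at the changes of bath. Smoothing the jumps changes the heats arbitrarily little, so the suprema below also hold for continuous protocols.

### 2. Evolution at constant variance

At fixed $\sigma$, the correlation $b$ obeys the Riccati equation $b'=F-\mu b-(T+Fb)b/\sigma$. The solution that starts from zero is

$$h_i(\sigma,t)=\frac{2F_i}{m_i+\Delta_i\coth(\Delta_it/2\gamma_i)},\qquad m_i=\mu_i+\frac{T_i}{\sigma},\qquad \Delta_i=\sqrt{m_i^2+\frac{4F_i^2}{\sigma}}.\tag{8}$$

For $F>0$ it increases with $t$, and $h'\ge0$ implies $h^2<\sigma$. Its logarithmic slope $g\equiv2\sigma\,\partial_\sigma\ln h$ satisfies

$$0\le g\le2,\qquad Fhg\le T+Fh.\tag{9}$$

To prove this, put $s=\sqrt\sigma$, $q=h/\sigma$ and $p=(T+Fh)/s$. Then

$$h'=F-\mu h-\frac{(T+Fh)h}{\sigma},\qquad q'=\frac{F-Tq}{\sigma}-(Fq+\mu)q,$$

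$$p'=\frac{F^2-p^2}{s}+\frac{Tp}{s^2}-\mu p+\frac{\mu T}{s}.$$

The first right-hand side increases with $\sigma$. The second decreases with $\sigma$, because $q'\ge0$ implies $F\ge Tq$. The third has $s$-derivative $-[F^2(1-h^2/\sigma)+T^2/\sigma+\mu T]/\sigma<0$. The initial values are $0$, $0$ and $T/s$. By the linear equations for the derivatives with respect to the parameter, $h$ increases with $\sigma$, while $q$ and $p$ decrease. This is Eq. (9).

The long-time limit $b_i(\sigma)=2F_i/(m_i+\Delta_i)$ describes the stationary state of variance $\sigma$ in bath $i$. Its stiffness is $K_i(\sigma)=(T_i+F_ib_i)/\sigma$, and

$$F_i=(K_i+\mu_i)b_i,\qquad \frac{b_i}{\sigma-b_i^2}=\frac{F_i}{T_i+\mu_i\sigma}.\tag{10}$$

The inverse of the decreasing function $K_i$ is the known stationary variance [17],

$$\sigma_i(\kappa)=\frac{T_i}{\kappa}+\frac{F_i^2}{\kappa(\kappa+\mu_i)}.$$

Differentiating Eq. (10) gives the slope of $b_i$ as $g=2\sigma K_i/(\sigma K_i+\mu_i\sigma+F_ib_i)$. The denominator equals $F_i(\sigma+b_i^2)/b_i$, and $K_ib_i\le F_i$. Hence $g\le2\sigma K_i/(\sigma K_i+F_ib_i)$ and $g\le2\sigma/(\sigma+b_i^2)$. Using also $F_ib_i\le\sigma K_i$, we obtain

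$$0\le g\le2,\qquad F_ib_ig\le\sigma K_i,\qquad F_ib_ig^2\le\sigma K_i,\qquad b_i^2g^2\le\sigma.\tag{11}$$

In particular, $b_i/\sigma$ and $\sqrt\sigma\,K_i(\sigma)$ are nonincreasing.

## V. PASSIVE MICRO HEAT ENGINE

For $F_1=F_2=0$, take $\theta=T_2/T_1$ and $P=T_2/\sigma$. Expansion requires $\kappa<T_1/\sigma$ and compression requires $\kappa>T_2/\sigma$. Thus $R\le0$, and Eq. (6) holds with $S=0$. Together with Eq. (4) and criterion (A), this gives the known optimum [15],

$$\eta_{\rm pas}=1-\max\left\{\frac{k_2}{k_1},\frac{T_2}{T_1}\right\}.\tag{12}$$

With activity this argument fails. The protocol can drive $b$ beyond the values it takes at constant variance, and heat can then be absorbed at a higher stiffness. We must show that preparing such a state costs at least as much as it returns.

## VI. ACTIVE PARTICLE HEAT ENGINES

### 1. An estimate for the excess correlation

Let $h>0$ be a reference value of $b$, with slope $g=2\sigma\partial_\sigma\ln h\ge0$. For a constant $\bar F\ge F$, define

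$$U=\theta B\,(E-1-\ln E),\qquad B=\bar Fh,\qquad E=b/h,$$

when $b>h$, and $U=0$ otherwise. Equation (2) gives, for $E>1$,

$$\frac{U'}{\theta B}=(E-1)\left[\frac{F}{Eh}-\kappa-\mu\right]-\left(\gamma\,\partial_t\ln h+gv\right)\ln E .$$

Define $k_h$ by $F/h=k_h+\mu+\gamma\,\partial_t\ln h$. If $\partial_th\ge0$, then $1-1/E\le\ln E$ gives

$$\frac{U'}{\theta B}\le(E-1)\left[\frac{k_h+\mu}{E}-\kappa-\mu\right]-gv\ln E .\tag{13}$$

In both applications there will be numbers $H$ and $\tilde\sigma\ge\sigma$ with the following properties:

- (i) $k_h\le\max\{k_2,(T+Fh)/\tilde\sigma\}$;
- (ii) $\max\{B,T+Fh\}\le\tilde\sigma H$ and $\theta H\le P$;
- (iii) $\kappa\le H$ whenever $\tilde\sigma>\sigma$.

**Expansion.** We show that $R+U'\le0$ for $v>0$. Equations (5) and (13) give

$$R\le\theta(\kappa-H)\sigma v,\qquad U'\le\theta B(E-1)(k_h/E-\kappa).$$

Suppose $\kappa>H$, so that $\tilde\sigma=\sigma$. By (ii), $\sigma K\le\sigma H+B(E-1)\le E\sigma H$. Hence $\sigma v\le B(E-1)$. Also $k_2\le\kappa<K\le EH$, so (i) gives $k_h\le EH$. Therefore $R\le\theta B(E-1)(\kappa-H)\le-U'$.

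Suppose $\kappa\le H$. Then $R\le0$, and only $\kappa<k_h/E$ needs attention. In that case $k_h>k_2$, so $k_h\le(T+Fh)/\tilde\sigma\le H$. It follows that

$$H-\kappa\ge H\,\frac{E-1}{E},\qquad \sigma v\ge\tilde\sigma(k_h-\kappa)\ge\tilde\sigma E\,(k_h/E-\kappa).$$

Multiplying these and using $\tilde\sigma H\ge B$ gives $-R\ge U'$.

**Compression.** For $v\le0$, property (i) gives $k_h\le\max\{k_2,K\}\le\kappa$. Put $y=(E-1)/\sqrt E$, which is at least $\ln E$. Then

$$U'\le\theta B\left[-(\kappa+\mu)y^2+g|v|y\right]\le\frac{\theta Bg^2v^2}{4(\kappa+\mu)} .\tag{14}$$

Since $R=-(\kappa-P)\sigma|v|$, we have $R+U'\le0$ whenever

$$\kappa-P\ge\tfrac12|v|\qquad\text{and}\qquad \theta Bg^2\le2\sigma(\kappa+\mu),\tag{15}$$

or whenever $\kappa-P\ge|v|$ and $\theta Bg^2\le4\sigma(\kappa+\mu)$.

### 2. Maximum efficiency with renewed noise at arbitrary cycle time

Define $\Theta_\tau(\sigma)=\max_i[T_i+F_ih_i(\sigma,\tau/2)]$ and $\sigma_*=T_2/k_2$. Our first result is

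$$\boxed{\ \eta_{\max}(\tau)=1-\max\left\{\frac{k_2}{k_1},\ \frac{T_2}{\Theta_\tau(\sigma_*)}\right\}\ }\tag{16}$$

where, explicitly,

$$\Theta_\tau(\sigma_*)=\max_{i=1,2}\left[T_i+\frac{2F_i^2}{m_i+\Delta_i\coth(\Delta_i\tau/4\gamma_i)}\right],\qquad m_i=\mu_i+\frac{k_2T_i}{T_2},\qquad \Delta_i^2=m_i^2+\frac{4k_2F_i^2}{T_2}.\tag{17}$$

No protocol of period $\tau$ exceeds this value. Every smaller positive efficiency is attained at the same period with nonzero power.

**Upper bound.** Take

$$\theta=T_2/\Theta_\tau(\sigma_*),\qquad H=\Theta_\tau(\sigma)/\sigma,\qquad P=\theta H .$$

By Eq. (9), $\Theta_\tau$ is nondecreasing and $\Theta_\tau/\sqrt\sigma$ is nonincreasing. Hence $P\le T_2/\sigma$ for $\sigma\le\sigma_*$, and $P\le\sqrt{k_2T_2/\sigma}$ for $\sigma\ge\sigma_*$. For $v\le0$ we have $\kappa\ge K\ge T_2/\sigma$ and $\kappa\ge k_2$. In both ranges of $\sigma$, therefore,

$$P\le\sqrt{\kappa K}\le\tfrac12(\kappa+K),\qquad\text{so that}\qquad \kappa-P\ge\tfrac12|v| .\tag{18}$$

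In each half cycle use $h=h_i(\sigma,t)$, with $t$ counted from the change of bath, and set $\bar F=F$ and $\tilde\sigma=\sigma$. Then $k_h=(T+Fh)/\sigma$, and (i)–(iii) hold.

If $b\le h$, which includes a half cycle with $F=0$, then $K\le H$. Thus $R\le0$ in expansion, and Eq. (18) gives $R\le0$ in compression.

If $b>h$, expansion is covered by Sec. VI.1. In compression, Eqs. (9) and (18) give $\theta Bg^2\le2\theta\Theta_\tau=2\sigma P\le2\sigma\kappa$, so Eq. (15) holds.

Finally, $0\le U\le\theta Fb$, so $U$ vanishes at the start of each half cycle. Equation (6) holds with $S=U$, and $\eta\le1-\theta$. Combining this with Eq. (4) proves the bound.

**Attainability.** Take $k_a=k_2$ and any $k_b\le k_1$ with $k_2<k_b<k_2/\theta$. In a cycle of constant variance, $K$ ranges from $T_2/\sigma$ to $\Theta_\tau(\sigma)/\sigma$. The condition $T_2/\sigma\ge k_2$ forces $\sigma\le\sigma_*$. But then $\Theta_\tau(\sigma)/\sigma\ge\Theta_\tau(\sigma_*)/\sigma_*=k_2/\theta>k_b$. Criterion (A) therefore applies. If $k_1<k_2/\theta$, the choice $k_b=k_1$ attains the maximum itself.

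### 3. Maximum efficiency with retained noise

Now each half cycle inherits the correlation built up in the other bath. Let $b_+=\max\{b_1,b_2\}$ and $b_-=\min\{b_1,b_2\}$, and define

$$K_+(\sigma)=\max_i\frac{T_i+F_ib_+(\sigma)}{\sigma},\qquad K_-(\sigma)=\min_i\frac{T_i+F_ib_-(\sigma)}{\sigma}.$$

Our second result is that the supremum over all protocols and all cycle times is

$$\boxed{\ \eta_{\max}=1-\min_{\sigma>0}\frac{\max\{k_2,K_-(\sigma)\}}{\min\{k_1,K_+(\sigma)\}}\ }\tag{19}$$

Every smaller positive efficiency is attained, with nonzero power, at every sufficiently large finite $\tau$. The upper bound holds for any periodic schedule of switching between the two baths.

By Eq. (11), $K_\pm$ decrease strictly from $\infty$ to $0$. Also $K_-\le K_i\le K_+$. Define $\sigma_L$ and $\sigma_H$ by $K_+(\sigma_L)=k_1$ and $K_-(\sigma_H)=k_2$. If $\sigma_L\ge\sigma_H$, the minimum in Eq. (19) is $k_2/k_1$. Otherwise it equals

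$$\theta=\min_{\sigma_L\le\sigma\le\sigma_H}K_-(\sigma)/K_+(\sigma).\tag{20}$$

**Attainability.** Let $\sigma_0$ be a minimiser in Eq. (19), and let $0<\eta<\eta_{\max}$. Choose $k_a,k_b\in[k_2,k_1]$ such that $k_a/k_b=1-\eta$ and $K_-(\sigma_0)<k_a<k_b<K_+(\sigma_0)$.

Suppose a cycle of constant variance has $K\in[k_a,k_b]$. Then $\sigma\ge T_2/k_b$. In bath $i$,

$$(b-b_i)'=-\left[\mu+\frac{T+F(b+b_i)}{\sigma}\right](b-b_i),$$

so $|b-b_i|\le b_{\max}e^{-\lambda_i\tau/2}$ at the end of that half cycle. For large $\tau$, the values of $K$ at the beginnings and ends of the two halves thus approach the four numbers $(T_i+F_ib_j)/\sigma$, uniformly in $\sigma$. These numbers include $K_\pm(\sigma)$. Hence $K$ exceeds $k_b$ if $\sigma\le\sigma_0$, and falls below $k_a$ if $\sigma\ge\sigma_0$. This is a contradiction, so (A) applies.

If $\sigma_L>\sigma_H$, take $\sigma_0$ strictly between them and $[k_a,k_b]=[k_2,k_1]$. The maximum itself is then attained.

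**Reference curves for the upper bound.** By Eq. (4), only $\sigma_L<\sigma_H$ remains, with $\theta$ given by Eq. (20). Note that $\sigma_i(k_1)\le\sigma_L$ and $\sigma_H\le\sigma_i(k_2)$. Define

$$h_+(\sigma)=\max_i b_i\big([\sigma]_{\sigma_L}^{\sigma_i(k_2)}\big),\qquad h_-(\sigma)=\min_i b_i\big([\sigma]_{\sigma_i(k_1)}^{\sigma_H}\big),$$

$$\Theta_+=\max_i(T_i+F_ih_+),\qquad \Theta_-=\min_i(T_i+F_ih_-).$$

Then $h_-\le h_+$, and $h_\pm=b_\pm$ on $[\sigma_L,\sigma_H]$. Both curves are nondecreasing, and $\Theta_\pm/\sigma$ decrease. The curves have finitely many kinks, since by Eq. (10) $b_1$ and $b_2$ either coincide or cross at most once. Between kinks each curve is constant or equals some $b_j(\sigma)$, so Eq. (11) controls its slope.

Next put

$$H=\frac{\Theta_+}{\max\{\sigma,\sigma_L\}}=\min\left\{k_1,\frac{\Theta_+}{\sigma}\right\},\qquad L=\min\left\{k_1,\frac{\Theta_-}{\min\{\sigma,\sigma_H\}}\right\}.$$

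We choose $P=L$ for $\sigma\le\sigma_H$ and $P=\theta H$ for $\sigma>\sigma_H$. Then

$$\theta H\le P\le L.\tag{21}$$

On $[\sigma_L,\sigma_H]$ this follows from Eq. (20). Below $\sigma_L$ we have $L\ge K_-(\sigma_L)\ge\theta k_1=\theta H$. Above $\sigma_H$ we have $\theta H\le\theta K_+(\sigma_H)\le k_2=L$.

If $b\le h_+$ and $v\ge0$, then $\kappa\le H$. If $b\ge h_-$ and $v\le0$, then $\kappa\ge L$. In either case $R\le0$, by Eq. (21). This settles the band $h_-\le b\le h_+$, where we take $S=0$.

The storage functions used on the two sides of the band vanish at its edges and do not depend on which bath is acting. Thus $S$ will be continuous and periodic.

### 4. Retained noise above the band

For $b>h=h_+$ take $S=U$, with $\bar F=\max_iF_i$ and $\tilde\sigma=\max\{\sigma,\sigma_L\}$. Here $k_h=F/h-\mu$.

For the current bath $i$, Eq. (10) and the definition of $h_+$ give $k_h\le K_i\big([\sigma]_{\sigma_L}^{\sigma_i(k_2)}\big)$. This bound equals $k_2$ if $\sigma\ge\sigma_i(k_2)$, and is at most $(T+Fh)/\tilde\sigma$ otherwise. So (i) holds. Properties (ii) and (iii) follow from the definitions and Eq. (21). Expansion is therefore covered by Sec. VI.1.

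In compression $R\le0$, and Eq. (14) settles the case $g=0$. Let $g>0$. Then $h=b_j(\sigma)$ for a bath $j$ with $\sigma_L<\sigma<\sigma_j(k_2)$. Moreover $\theta B\le\sigma P\le\sigma\kappa$. If $K\ge P$, then $\kappa-P\ge|v|$ and $\theta Bg^2\le4\sigma\kappa$, which suffices.

It remains to treat $K<P$. For $\sigma_L<\sigma\le\sigma_H$ we have $P=K_-\le K$, so this case requires $\sigma>\sigma_H$ and $K<k_2$. In bath $j$ we would have $K>K_j(\sigma)>k_2$. The current bath is therefore the other one, and $\Theta_+=\sigma K_j(\sigma)$. Since $\sqrt\sigma K_j$ is nonincreasing and $b\ge b_-(\sigma_H)$,

$$P=\theta K_j(\sigma)\le\theta K_+(\sigma_H)\sqrt{\sigma_H/\sigma}\le k_2\sqrt{\sigma_H/\sigma},\qquad K\ge k_2\sigma_H/\sigma .$$

Thus $P\le\sqrt{\kappa K}$, which gives the first condition in Eq. (15).

For the second condition we use Eq. (11). If $\bar F=F_j$, then $\theta Bg^2\le\theta\sigma K_j=\sigma P\le\sigma\kappa$. Otherwise $\bar F=F=(k_h+\mu)h\le(\kappa+\mu)h$, and $Bg^2\le(\kappa+\mu)h^2g^2\le\sigma(\kappa+\mu)$. Equation (6) therefore holds above the band.

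### 5. Retained noise below the band

This region exists only if both amplitudes are positive. For $b<h=h_-$ we now write

$$\delta=1-b/h,\qquad B=\Theta_--T_2,\qquad S=V\equiv\tfrac12B\delta^2,\qquad k_h=F/h-\mu .$$

The slope $\tilde g=2\sigma\partial_\sigma\ln B$ lies between $0$ and $g$, because $T_i\ge T_2$. Equation (2) gives

$$V'=-B\delta\left[k_h+\mu-(1-\delta)(\kappa+\mu)\right]+Bv\left[\tfrac12\tilde g\delta^2+g\delta(1-\delta)\right].\tag{22}$$

Put $\tilde\sigma=\min\{\sigma,\sigma_H\}$. Equation (10) and the definition of $h_-$ give

$$k_h\ge\min\{k_1,(T+Fh)/\tilde\sigma\}\ge L.\tag{23}$$

Also $\sigma K=(1-\delta)(T+Fh)+\delta T\ge\Theta_--B\delta$.

**Compression.** For $v<0$,

$$R\le(L-\kappa)\sigma|v|,\qquad V'\le-B\delta\,[k_h-(1-\delta)\kappa].$$

If $\kappa<L$, then $\sigma<\sigma_H$ and $\sigma|v|\le\Theta_--\sigma K\le B\delta$. Hence $R\le(L-\kappa)B\delta\le-V'$.

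If $\kappa\ge L$, then $R\le0$, and only $(1-\delta)\kappa>k_h$ needs attention. In that case $k_h<k_1$, so $\tilde\sigma k_h\ge T+Fh\ge\max\{\sigma K,B\}$. It follows that

$$\kappa-L\ge(1-\delta)\kappa-k_h,\qquad \sigma|v|\ge\tilde\sigma(\kappa-k_h)\ge\tilde\sigma\kappa\delta\ge B\delta .$$

Multiplying these gives $-R\ge V'$.

**Expansion.** For $v\ge0$ we have $R\le0$ and $\kappa\le\min\{k_1,K\}\le k_h$. Maximising over $\delta$ in Eq. (22) gives

$$V'\le B\left[-(k_h+\mu)\delta^2+gv\delta\left(1-\tfrac12\delta\right)\right]\le\frac{Bg^2v^2}{4(k_h+\mu)+2gv}.\tag{24}$$

This settles $g=0$. Let $g>0$. Then $h=b_j(\sigma)$ for a bath $j$ with $\sigma_j(k_1)<\sigma<\sigma_H$. Hence $P=\Theta_-/\sigma\le K_j(\sigma)<k_1$ and $B\le\sigma P$.

If $K\le k_1$, then $k_h\ge K$ and $\theta K\le\theta H\le P$. So $-R\ge\sigma Pv^2/K\ge V'$.

If $K>k_1$, then $\sigma<\sigma_L$, $k_h\ge k_1$, and the current bath is not $j$. Consequently

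$$P=K_j(\sigma)\ge K_-(\sigma_L)\sqrt{\sigma_L/\sigma}\ge\theta k_1\sqrt{\sigma_L/\sigma},\qquad K\le\Theta_+/\sigma=k_1\sigma_L/\sigma .$$

Thus $P\ge\theta\sqrt{k_1K}$, and

$$-R\ge\sigma Pv\left(1-\frac{\kappa}{\sqrt{k_1K}}\right).\tag{25}$$

There are two possibilities for $j$.

*Case $j=2$.* Here $B=F_2h$, and Eq. (11) gives $Bg\le\sigma P$ and $Bg^2\le\sigma P$. With $z=v/k_1$, Eq. (24) yields $V'\le\sigma Pv\,z/(4+2z)$. Since $K=\kappa+v$ and $\kappa\le k_1$,

$$\frac{\kappa}{\sqrt{k_1K}}\le\frac1{\sqrt{1+z}}\le\frac{4+z}{4+2z}.$$

The last step follows by squaring. Equation (25) then gives $-R\ge V'$.

*Case $j=1$.* The current bath is bath 2. We have $B=\sigma P-T_2$, $Fh\ge\sigma K-T_2$ and $P\le K$, so $B\le FhP/K$. Using $k_h+\mu=F/h$ and $h^2g^2\le\sigma$ in Eq. (24) gives $V'\le\sigma Pv^2/(4K)$. Equation (25) gives

$$-R\ge\sigma Pv\left(1-\sqrt{\kappa/K}\right)\ge\frac{\sigma Pv^2}{2K}\ge V'.$$

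Equation (6) now holds in every region, which completes the proof of Eq. (19).

## VII. COMPARATIVE STUDY OF THE MICRO HEAT ENGINES

Only the amplitudes and relaxation rates of the noise enter Eqs. (16) and (19). Run-and-tumble and Ornstein–Uhlenbeck engines with the same values therefore have the same optimum, as expected from Ref. [6].

**Renewed noise.** Since $\Theta_\tau\ge T_1$, activity never lowers the optimum, even when it is confined to the cold bath. It raises the optimum exactly when $k_1/k_2>T_1/T_2$ and $\Theta_\tau(\sigma_*)>T_1$. The second condition holds at every cycle time if $F_1>0$. The optimum is nondecreasing in $\tau$. A reduced efficiency in this model is thus a property of the chosen protocol.

As an example, take parameters used in Ref. [8]: $T_1=1$, $T_2=1/2$, $k_2=2$, $\gamma_1=1$, $\gamma_2=2$, $\lambda_i=5$, $A_1^+=9$ and $A_2^+=1$. Then $m_1=9$, $\Delta_1=27$ and

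$$\Theta_\tau(\sigma_*)=1+\frac{9}{1+3\coth(27\tau/4)} .$$

If the trap can be stiffened to $k_1\ge13$, the optimum rises from $1/2$ to $11/13$ as $\tau$ increases. The passive optimum is $1/2$.

Equation (16) does not follow by bounding the effective temperature in Carnot's formula. Holding $\kappa=k_2$ through the first half cycle raises $T_1+F_1b$ above $T_1+F_1h_1(\sigma_*,\tau/2)$. Our proof shows that such excursions bring no gain.

**Retained noise.** Consider $T_1>T_2$ and $F_1\ge F_2>0$. Some cycle, for suitable limits $k_1$ and $k_2$, exceeds the Carnot efficiency $1-T_2/T_1$ of the solvent if and only if

$$\frac{F_1^2}{\mu_1T_1}>\frac{F_2^2}{\mu_2T_2}\qquad\text{or}\qquad\frac{\mu_1}{T_1}>\frac{\mu_2}{T_2}.\tag{26}$$

To see this, put $\alpha_i=F_i/T_i$ and $r_i=\mu_i/T_i$. Here $K_-/K_+=(T_2+F_2b_-)/(T_1+F_1b_+)$. By Eq. (19), the Carnot value can be exceeded exactly when $\alpha_1b_+>\alpha_2b_-$ for some $\sigma$.

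As $\sigma\to\infty$ we have $b_i\to\alpha_i/r_i$. The first condition in Eq. (26) then gives $\alpha_1b_1>\alpha_2b_2$, and the second gives $\alpha_1b_2>\alpha_2b_1$. Either one is sufficient.

Suppose both fail. Then $\rho=\alpha_2/\alpha_1$ satisfies $\rho^2\ge r_2/r_1\ge1$. With $\Phi(b)=b/(\sigma-b^2)$, Eq. (10) gives

$$\frac{\Phi(b_2)}{\Phi(b_1)}=\rho\,\frac{1+r_1\sigma}{1+r_2\sigma}\in[1/\rho,\rho].$$

Since $\Phi(b)/b$ is strictly increasing, $b_+/b_-\le\rho$ for all $\sigma$. This proves necessity.

The last inequality is strict when $\rho>1$. If Eq. (26) fails and $F_1/T_1<F_2/T_2$, the active optimum is therefore strictly below $\eta_{\rm pas}$ whenever $k_1/k_2\ge T_1/T_2$. This includes an engine whose temperature is switched while its activity and friction stay constant.

**Comparison with quasistatic cycles.** A quasistatic cycle consists of stationary states joined by relaxations at fixed stiffness. At variance $\sigma$ it absorbs net heat at a stiffness no larger than $\max_iK_i(\sigma)$. It releases net heat at a stiffness no smaller than $\min_iK_i(\sigma)$. An overshoot during a relaxation adds equally to $Q_{\rm in}$ and $Q_{\rm out}$, and cannot help. Its efficiency is thus at most $1-\inf_\sigma[\min_iK_i/\max_iK_i]$.

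The optimum (19) can be strictly larger. Take $T_1=2$, $T_2=1$, $F_1=F_2=F$ and $\mu_1=4\mu_2=F^2$. Equation (10) gives $Fb_1<1$ and $b_1<b_2<4b_1$. Hence

$$\frac12<\frac{K_2}{K_1}=\frac{1+Fb_2}{2+Fb_1}<\frac53,$$

and no quasistatic cycle exceeds the Carnot value $1/2$. However, $K_-/K_+\to1/3$ as $\sigma\to\infty$. For small enough $k_2$, cycles of finite duration therefore reach efficiencies arbitrarily close to $2/3$.

The gain comes from memory. Just after each switch, the hot bath acts on the large correlation left by the cold bath, or the cold bath acts on the small correlation left by the hot one. The second condition in Eq. (26) describes this mechanism.

**The definition of the input heat.** Take renewed noise with $F_2>0$, and choose

$$k_a=T_2/\sigma_0<k_b<[T_2+F_2h_2(\sigma_0,\tau/2)]/\sigma_0$$

for some $\sigma_0$. Use $\kappa=K$ in the first half cycle and Eq. (7) in the second, which is admissible if $[k_2,k_1]$ is wide enough. The fixed-point argument of Sec. IV.1 applies unchanged, and the argument at the end of Sec. VI.2 excludes constant variance. We obtain a cycle with $W>0$ that exchanges no mean heat in the first half. The ratio of work to first-half heat therefore has no finite maximum over all protocols.

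## VIII. CONCLUSION

We have obtained the maximum efficiency of the active Brownian engine over all stiffness protocols within given limits. For renewed noise, the model treated analytically in Ref. [8], Eq. (16) gives it in closed form at every cycle time. For retained noise, Eq. (19) gives the optimum over protocols and cycle times. In both cases the limit is set by the effective temperatures that the bead can reach at constant variance.

The effect of activity depends on what the noise remembers at a change of bath. Renewed noise never lowers the optimum. Retained noise can raise or lower it, and can make finite-time operation more efficient than quasistatic operation.

Some questions remain open. For retained noise, Eq. (19) bounds the efficiency at every cycle time, but we have not found the exact optimum at a fixed $\tau$. We have not treated the rule in which the active force stays continuous while its variance relaxes to a different value. The largest power at a given efficiency, and the effect of counting the fuel consumed by the bath, also remain to be determined.
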